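\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\Ir}{\mathfrak{I}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ep}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of mean-field convergence of point vortices]{A Short Proof of Mean-Field Convergence of Point Vortices with Bounded Vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

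\begin{abstract}
Rosenzweig proved that a system of $N$ identical point vortices in the mean-field scaling converges, at an explicit rate, to a solution of the 2D Euler equation whose vorticity is merely bounded. We give a short proof of this theorem, with the same hypotheses and the same estimate. We split the Coulomb potential at one length scale, using a mollifier that is a convolution square. The derivative of the modulated energy then becomes a stress-energy term plus two errors, and both errors are bounded by a weighted count of close pairs. No commutator estimate is quoted, and Yudovich's theorem is the only result used beyond elementary analysis.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Point Vortex Model and the 2D Euler Equation}
Let $\g(x)\coloneqq-\frac{1}{2\pi}\ln|x|$ and $\nabla^\perp\coloneqq(-\p_2,\p_1)$. The positions $\ux_N=(x_1,\dots,x_N)$ of $N$ point vortices of intensity $1/N$ in the plane obey
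\begin{equation}\label{eq:PVM}
\dot x_i=\frac1N\sum_{j\neq i}\nabla^\perp\g(x_i-x_j),\qquad 1\le i\le N.
\end{equation}
Vortices that start at distinct points never collide, so the solution is smooth and global \cite[Section 4.2]{MP}. The mean-field problem is to show that, for large $N$, the empirical measure $\omega_N\coloneqq\frac1N\sum_i\delta_{x_i}$ stays close to a solution of the Euler equation
\begin{equation}\label{eq:Eul}
\p_t\omega+\dv(u\omega)=0,\qquad u=\nabla^\perp\g*\omega,\qquad \omega(0)=\omega^0 .
\end{equation}

We call $\mu$ \emph{admissible} if it is a bounded probability density on $\R^2$ with $\int\ln\jp{x}\,\mu(x)\,dx<\infty$. The distance from a configuration of distinct points to an admissible density is measured by the \emph{modulated energy}
\begin{equation}\label{eq:F}
\Fr_N(\ux_N,\mu)\coloneqq\iint_{x\ne y}\g(x-y)\,d\nu(x)\,d\nu(y),\qquad \nu\coloneqq\frac1N\sum_{i=1}^N\delta_{x_i}-\mu .
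\end{equation}
Its derivative along \eqref{eq:PVM} and \eqref{eq:Eul} turns out to be the \emph{commutator}
\begin{equation}\label{eq:I}
\Ir_N(\ux_N,\mu)\coloneqq\iint_{x\ne y}\bigl(u(x)-u(y)\bigr)\cdot\nabla\g(x-y)\,d\nu(x)\,d\nu(y),\qquad u\coloneqq\nabla^\perp\g*\mu .
\end{equation}
The problem is therefore to bound $\Ir_N$ in terms of $\Fr_N$.

\subsection{Prior Results}
Schochet \cite{Sch} proved convergence along subsequences by a compactness argument. The modulated-energy method was developed by Serfaty \cite{Ser17} and Duerinckx \cite{Due}. Serfaty \cite{Ser20} used it to obtain a rate of convergence when $u$ is Lipschitz. Her commutator estimate, like the earlier one of Lebl\'e and Serfaty \cite{LS}, rests on the stress-energy tensor and on smearing each point mass over a circle whose radius depends on the distance to its nearest neighbor. The sharp form of the Lipschitz estimate is in Rosenzweig and Serfaty \cite{RS}; see also \cite{NRS,LR} for other kernels.

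Bounded vorticity gives only a log-Lipschitz velocity. Rosenzweig \cite{Ros} treated this case by mollifying $u$ at a scale tied to the size of the modulated energy, and then reworking Serfaty's renormalization with three small parameters. Hess-Childs, Rosenzweig, and Serfaty \cite{HRS26} later proved estimates with a logarithmic loss for fields in critical Sobolev spaces. Jiang, Qiao, Wu, and Zhang \cite{JQWZ} treated Coulomb gradient flows with bounded density. They apply the sharp Lipschitz estimate to a mollified field and absorb the remainder in the dissipation, which \eqref{eq:PVM} does not have.

In method, the closest work is \cite{HRS25}, which truncates the kernel at one scale instead of smearing the points at individual radii. Bresch, Jabin, and Wang \cite{BJW} had earlier regularized the kernel on the torus. In \cite{HRS25}, the long-range part of the commutator is estimated by decomposing the kernel into Bessel potentials and applying Kato--Ponce inequalities. In the plane, this requires a fractional Sobolev norm of the field in addition to its Lipschitz norm. Finally, Nguyen and Serfaty \cite{NS} mollify the empirical measure at many scales to obtain a different metric, suited to smooth limits.

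\subsection{Overview of Main Results}
We give a new proof of the following theorem, which is \cite[Theorem 1.1]{Ros}. The functional $\Fr_N$ is denoted there by $\Fr_N^{avg}$.

\begin{thm}[Rosenzweig]\label{thm:main}
There is an absolute constant $C>0$ with the following property. Let $\omega\in L^\infty([0,\infty);L^1\cap L^\infty(\R^2))$ be a weak solution of \eqref{eq:Eul} with admissible initial datum $\omega^0$. Let $\ux_N$ be a solution of \eqref{eq:PVM} with $N\ge2$, and put
\[
F(t)\coloneqq\Fr_N(\ux_N(t),\omega(t)),\qquad A\coloneqq\|\omega^0\|_{L^\infty}^{1/2}+\|\omega^0\|_{L^\infty}^{3/2}.
\]
If $t>0$ and
\begin{equation}\label{eq:cond}
|F(0)|+\frac{CAt(\ln N)^2}{N}<\exp\bigl(-e^{CAt}\bigr),
\end{equation}
then
\begin{equation}\label{eq:main}
|F(t)|\le\Bigl(|F(0)|+\frac{CAt(\ln N)^2}{N}\Bigr)^{e^{-CAt}} .
\end{equation}
\end{thm}

As in \cite{Ros}, convergence of the empirical measures follows.

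\begin{cor}\label{cor:main}
Let $s<-1$. In the setting of Theorem \ref{thm:main}, if \eqref{eq:cond} holds with $t=T$, then
\[
\sup_{0\le t\le T}\|\omega_N(t)-\omega(t)\|_{H^s}^2\lesssim_s\Bigl(|F(0)|+\frac{CAT(\ln N)^2}{N}\Bigr)^{e^{-CAT}}+\frac{\ln N+\|\omega^0\|_{L^\infty}^{1/2}}{N}.
\]
In particular, if $F(0)\to0$ as $N\to\infty$, then $\omega_N\to\omega$ weak-* as measures, locally uniformly in time.
\end{cor}

\begin{remark}
The hypothesis $\iint\ln\jp{x-y}\,\omega^0(x)\omega^0(y)\,dx\,dy<\infty$, also listed in \cite{Ros}, follows from admissibility, because $\jp{x-y}\le2\jp{x}\jp{y}$.
\end{remark}

\begin{remark}
The condition $N\ge2$ is implicit in \cite{Ros}, where $N$ is taken sufficiently large. It cannot be dropped. For $N=1$, the bound \eqref{eq:main} would say that $F(0)=0$ forces $F\equiv0$. But a single vortex is at rest, so $F(t)$ equals a constant minus $2(\g*\omega(t))(x_1)$. This is not constant if $\omega$ is Kirchhoff's rotating ellipse and $x_1$ is suitably placed. Dilating space by $\lambda$ and time by $\lambda^2$ adds $\frac1{2\pi}\ln\lambda$ to $F$, so one can also arrange $F(0)=0$.
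\end{remark}

\subsection{Road Map of the Proof}
The theorem follows from a static inequality with one free parameter.

\begin{prop}\label{prop:key}
There is an absolute constant $C_0$ such that, for every admissible $\mu$, every configuration $\ux_N$ of distinct points, and every $0<\ep\le e^{-1}$,
\begin{equation}\label{eq:key}
|\Ir_N(\ux_N,\mu)|\le C_0\bigl(\|\mu\|_{L^\infty}^{1/2}+\|\mu\|_{L^\infty}^{3/2}\bigr)|\ln\ep|\Bigl(|\Fr_N(\ux_N,\mu)|+\ep+\frac{|\ln\ep|}{N}\Bigr).
\end{equation}
\end{prop}

To prove it, we write $\g=\g*\rho_\ep*\rho_\ep+\f_\ep$, where $\rho_\ep$ is a radial mollifier. The remainder $\f_\ep$ is nonnegative and supported in $|x|\le\ep$. This splitting shows that $\Fr_N$ controls two things: the $L^2$ norm of the field $E_\ep=\nabla\g*\rho_\ep*\nu$, and a weighted count $S_\ep$ of the pairs at distance at most $\ep$.

The same splitting applies to $\Ir_N$. The part with $\f_\ep$ is bounded by the count. In the other part we move one mollifier across the pairing and obtain $2\int E_\ep\cdot\rho_\ep*(u\nu)$. If $\rho_\ep*(u\nu)$ were the product of a Lipschitz field $u_\ep$ with $\rho_\ep*\nu$, one integration by parts would finish the proof. The difference between the two satisfies
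\[
|\rho_\ep*(u\nu)-u_\ep\,(\rho_\ep*\nu)|\lesssim_\mu \ep|\ln\ep|\,\rho_\ep*|\nu| .
\]
The point is that $\ep^2\|\rho_\ep*|\nu|\|_{L^2}^2$ is again bounded by the count of close pairs. Thus the Cauchy--Schwarz inequality disposes of the error, and no cancellation in $\nu$ is needed.

This observation replaces the renormalization, diagonal, and recombination steps of \cite[Section 4]{Ros}, and it plays the role of the Kato--Ponce estimates in \cite{HRS25}. We have not seen it used for the modulated energy before. The other ingredients are known:
\begin{itemize}
\item The lower bound for the energy in Section \ref{sec:ME} is Onsager's smearing argument \cite{Ons}, arranged as in \cite{HRS25}.
\item The stress-energy identity and the formula for $F'$ are those of \cite{LS,Due,Ser20}.
\item Regularizing $u$ at a scale dictated by the energy is the idea of \cite{Ros}.
\item The difference displayed above is a mollification commutator in the sense of Friedrichs \cite{Fri}, familiar from \cite{DL,CET}.
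\end{itemize}

\subsection{Organization of the Article}
Section \ref{sec:pre} records elementary facts about $\g$ and $u$. Section \ref{sec:ME} bounds $E_\ep$ and $S_\ep$ by the modulated energy. Section \ref{sec:key} proves Proposition \ref{prop:key}, and Section \ref{sec:MR} deduces Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic Notation}
We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$; a subscript indicates further dependence. We put $\jp{x}\coloneqq(1+|x|^2)^{1/2}$, $\ln_+\coloneqq\max\{\ln,0\}$, and $(a_1,a_2)^\perp\coloneqq(-a_2,a_1)$. The Fourier transform is $\hat m(\xi)=\int e^{-ix\cdot\xi}\,dm(x)$.

Until Section \ref{sec:MR}, we fix an admissible $\mu$ and distinct points $x_1,\dots,x_N$, and we let $\nu$ and $u$ be as in \eqref{eq:F} and \eqref{eq:I}. We set
\[
M\coloneqq\|\mu\|_{L^\infty},\qquad\Lambda\coloneqq M^{1/2}+M,\qquad\mu_N\coloneqq\frac1N\sum_i\delta_{x_i}.
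\]
Then $\|\mu\|_{L^2}\le M^{1/2}$ and $|\nu|=\mu_N+\mu$. The diagonal has mass $1/N$ under both $\nu\otimes\nu$ and $|\nu|\otimes|\nu|$. Splitting at radius $1$ gives $|\nabla\g|*\mu\le M+1$. Hence $u$ is bounded and \eqref{eq:I} converges absolutely. So does \eqref{eq:F}, by admissibility.

\subsection{The Coulomb Potential}
Fix a radial probability density $\rho\in C_c^\infty(B(0,\frac12))$ and let $\chi\coloneqq\rho*\rho$, which is radial and supported in $B(0,1)$. For $\ep>0$, let $\rho_\ep\coloneqq\ep^{-2}\rho(\cdot/\ep)$ and $\chi_\ep\coloneqq\rho_\ep*\rho_\ep=\ep^{-2}\chi(\cdot/\ep)$, and define
\[
\g_\ep\coloneqq\g*\chi_\ep,\qquad\f_\ep\coloneqq\g-\g_\ep .
\]
The function $\g_\ep$ is smooth, and its gradient is bounded and odd.

\begin{lemma}\label{lem:split}
There is an absolute constant $c\in(0,1)$ such that, for all $\ep>0$ and $x\neq0$,
\begin{gather}
\ln_+\frac{c\ep}{|x|}\le2\pi\f_\ep(x)\le\ln_+\frac{\ep}{|x|},\qquad 2\pi\g_\ep(0)=\ln\frac1{c\ep},\label{eq:f}\\
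|\nabla\f_\ep(x)|\le\frac{1_{|x|\le\ep}}{2\pi|x|},\qquad|\nabla^2\g_\ep(x)|\lesssim\frac1{\max\{|x|,\ep\}^2}.\label{eq:df}
\end{gather}
In particular, $\|\f_\ep\|_{L^2}\lesssim\ep$ and $\|\nabla\f_\ep\|_{L^1}\le\ep$.
\end{lemma}
\begin{proof}
By Newton's theorem, the mean of $\g$ over the circle $\p B(x,r)$ is $-\frac1{2\pi}\ln\max\{|x|,r\}$. Hence
\[
2\pi\f_\ep(x)=\int\ln_+\frac{\ep|w|}{|x|}\,\chi(w)\,dw .
\]
This gives the bounds on $\f_\ep$ and $\nabla\f_\ep$, with $\ln c\coloneqq\int\ln|w|\,\chi(w)\,dw$. The value of $\g_\ep(0)$ follows from the definition. For the last bound, note that $\g_\ep-\g_1(\cdot/\ep)$ is constant, and that $\g_1$ is smooth and equals $\g$ outside the unit ball.
\end{proof}

The next identity is classical. We include a proof because only a logarithmic moment is available.

\begin{lemma}\label{lem:pos}
If $m\in L^1\cap L^\infty(\R^2)$ is real, $\int m=0$, and $\int\ln\jp{x}|m(x)|\,dx<\infty$, then
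\[
\iint\g(x-y)m(x)m(y)\,dx\,dy=\|\nabla\g*m\|_{L^2}^2<\infty .
\]
\end{lemma}
\begin{proof}
Let $p_\tau(x)=(4\pi\tau)^{-1}e^{-|x|^2/4\tau}$ and let $e_1$ be a unit vector. By Frullani's formula, $\g(x)=\int_0^\infty(p_\tau(x)-p_\tau(e_1))\,d\tau$, and for each $x$ the integrand has a fixed sign. The double integral converges absolutely, so Fubini's theorem applies. Since $\int m=0$, the double integral equals
\[
\int_0^\infty\!\!\iint p_\tau(x-y)m(x)m(y)\,dx\,dy\,d\tau=\frac1{4\pi^2}\int\frac{|\hat m(\xi)|^2}{|\xi|^2}\,d\xi .
\]
Conclude by Plancherel's theorem, as $\nabla\g*m$ has Fourier transform $i\xi|\xi|^{-2}\hat m$.
\end{proof}

\subsection{The Velocity Field and the Euler Equation}

\begin{lemma}\label{lem:u}
For $0<\ep\le e^{-1}$, the field $u_\ep\coloneqq\nabla^\perp\g_\ep*\mu$ satisfies
\begin{equation}\label{eq:uep}
\|u-u_\ep\|_{L^\infty}\le M\ep,\qquad\|\nabla u_\ep\|_{L^\infty}\lesssim\Lambda|\ln\ep| .
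\end{equation}
Consequently,
\begin{equation}\label{eq:LL}
|u(x)-u(y)|\lesssim\Lambda|x-y|\ln\frac1{|x-y|}\qquad\text{for }0<|x-y|\le e^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from $u-u_\ep=\nabla^\perp\f_\ep*\mu$. By \eqref{eq:df} and Cauchy--Schwarz,
\[
\|\nabla u_\ep\|_{L^\infty}\lesssim M\int_{|z|\le1}\frac{dz}{\max\{|z|,\ep\}^2}+\|\mu\|_{L^2}\Bigl(\int_{|z|>1}\frac{dz}{|z|^4}\Bigr)^{1/2}\lesssim M|\ln\ep|+M^{1/2}.
\]
For \eqref{eq:LL}, use \eqref{eq:uep} with $\ep=|x-y|$.
\end{proof}

By a weak solution of \eqref{eq:Eul} we mean a distributional solution that is weakly continuous in time. We use the following classical theorem \cite{Yud}; see also \cite[Chapter 8]{MB} and \cite[Section 2.3]{MP}.

\begin{thm}[Yudovich]\label{thm:Yud}
For $\omega^0\in L^1\cap L^\infty(\R^2)$, equation \eqref{eq:Eul} has a unique weak solution in $L^\infty([0,\infty);L^1\cap L^\infty)$. It is given by $\omega(t)=\omega^0\circ X_t^{-1}$, where the $X_t$ are area-preserving homeomorphisms with $X_t(a)=a+\int_0^tu(s,X_s(a))\,ds$.
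\end{thm}

In particular, $\|\omega(t)\|_{L^\infty}=\|\omega^0\|_{L^\infty}$. Since $u$ is bounded, $X_t$ moves points a bounded distance. Thus $\omega(t)$ is admissible whenever $\omega^0$ is.

\section{The Modulated Energy}\label{sec:ME}

For $\ep>0$, define
\[
\nu_\ep\coloneqq\rho_\ep*\nu,\qquad E_\ep\coloneqq\nabla\g*\nu_\ep,\qquad S_\ep\coloneqq\frac1N+\iint_{0<|x-y|\le\ep}\ln\frac{e\ep}{|x-y|}\,d|\nu|(x)\,d|\nu|(y).
\]
The logarithm in $S_\ep$ is at least $1$, so
\begin{equation}\label{eq:count}
(|\nu|\otimes|\nu|)\bigl(\{|x-y|\le\ep\}\bigr)\le S_\ep .
\end{equation}

\begin{lemma}\label{lem:energy}
For $0<\ep\le e^{-1}$,
\begin{equation}\label{eq:energy}
\|E_\ep\|_{L^2}^2+S_\ep\lesssim|\Fr_N(\ux_N,\mu)|+M^{1/2}\ep+\frac{|\ln\ep|}N .
\end{equation}
\end{lemma}
\begin{proof}
Let $r>0$. Since $\g_r=\g*\rho_r*\rho_r$, Lemma \ref{lem:pos} with $m=\nu_r$ gives
\[
\iint\g_r(x-y)\,d\nu(x)\,d\nu(y)=\|E_r\|_{L^2}^2.
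\]
The diagonal contributes $\g_r(0)/N$ to this integral. Hence
\begin{equation}\label{eq:Fsplit}
\Fr_N(\ux_N,\mu)=\|E_r\|_{L^2}^2-\frac{\g_r(0)}N+\iint_{x\ne y}\f_r(x-y)\,d\nu(x)\,d\nu(y).
\end{equation}
Now $\nu\otimes\nu=|\nu|\otimes|\nu|-2\mu_N\otimes\mu-2\mu\otimes\mu_N$, so
\begin{equation}\label{eq:Ons}
\|E_r\|_{L^2}^2+\iint_{x\ne y}\f_r(x-y)\,d|\nu|(x)\,d|\nu|(y)\le\Fr_N(\ux_N,\mu)+\frac{\g_r(0)}N+4\|\f_r*\mu\|_{L^\infty}.
\end{equation}
Both terms on the left are nonnegative, and $\|\f_r*\mu\|_{L^\infty}\le\|\f_r\|_{L^2}\|\mu\|_{L^2}\lesssim M^{1/2}r$. Taking $r=\ep$ bounds $\|E_\ep\|_{L^2}^2$. Taking $r=e\ep/c$ bounds $S_\ep$, because then $2\pi\f_r(z)\ge\ln_+(e\ep/|z|)$ by \eqref{eq:f}. In both cases $\g_r(0)\le\g_\ep(0)\lesssim|\ln\ep|$.
\end{proof}

\section{Key Proposition}\label{sec:key}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Put $L\coloneqq\Lambda|\ln\ep|$. Since $\nabla\g_\ep$ is odd and $\nabla\g_\ep*\nu=\rho_\ep*E_\ep$,
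\[
\iint_{x\ne y}\bigl(u(x)-u(y)\bigr)\cdot\nabla\g_\ep(x-y)\,d\nu(x)\,d\nu(y)=2\int u\cdot(\rho_\ep*E_\ep)\,d\nu=2\int E_\ep\cdot\rho_\ep*(u\nu)\,dx .
\]
Write $\rho_\ep*(u\nu)=u_\ep\nu_\ep+R$, where
\[
R(x)\coloneqq\int\rho_\ep(x-y)\bigl(u(y)-u_\ep(x)\bigr)\,d\nu(y).
\]
Then $\Ir_N(\ux_N,\mu)$ is the sum of three terms:
\[
\underbrace{\iint_{x\ne y}\bigl(u(x)-u(y)\bigr)\cdot\nabla\f_\ep(x-y)\,d\nu(x)\,d\nu(y)}_{\mathrm{Term}_1}
+\underbrace{2\int u_\ep\cdot E_\ep\,\nu_\ep\,dx}_{\mathrm{Term}_2}
+\underbrace{2\int E_\ep\cdot R\,dx}_{\mathrm{Term}_3}.
\]

\medskip
\noindent\emph{Step 1: Close pairs.} The integrand of $\mathrm{Term}_1$ vanishes unless $|x-y|\le\ep$. There, by \eqref{eq:df} and \eqref{eq:LL}, its modulus is at most a constant times
\[
\Lambda\ln\frac1{|x-y|}=\Lambda\Bigl(|\ln\ep|+\ln\frac{\ep}{|x-y|}\Bigr)\le L\ln\frac{e\ep}{|x-y|}.
\]
Hence $|\mathrm{Term}_1|\lesssim LS_\ep$.

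\medskip
\noindent\emph{Step 2: The stress-energy tensor.} The field $E_\ep$ is a smooth gradient with $\dv E_\ep=-\nu_\ep$. Therefore $2\nu_\ep E_\ep=-\dv\mathsf T$, where $\mathsf T\coloneqq2E_\ep\otimes E_\ep-|E_\ep|^2\,\mathrm{Id}$. Integrating by parts and using \eqref{eq:uep},
\[
|\mathrm{Term}_2|=\Bigl|\int\nabla u_\ep:\mathsf T\,dx\Bigr|\lesssim L\|E_\ep\|_{L^2}^2 .
\]
There is no boundary term: a smooth cutoff at radius $\ell$ produces an error $O(\ell^{-1}\|u_\ep\|_{L^\infty}\|E_\ep\|_{L^2}^2)$, which vanishes as $\ell\to\infty$.

\medskip
\noindent\emph{Step 3: The mollification error.} By \eqref{eq:uep}, $|u(y)-u_\ep(x)|\lesssim L\ep$ for $|x-y|\le\ep$. Thus $|R|\lesssim L\ep\,\rho_\ep*|\nu|$. Since $\ep^2\chi_\ep\lesssim1_{B(0,\ep)}$, it follows from \eqref{eq:count} that
\[
\|R\|_{L^2}^2\lesssim L^2\iint\ep^2\chi_\ep(x-y)\,d|\nu|(x)\,d|\nu|(y)\lesssim L^2S_\ep .
\]
By Cauchy--Schwarz, $|\mathrm{Term}_3|\lesssim L\|E_\ep\|_{L^2}S_\ep^{1/2}$.

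\medskip
Adding the three estimates gives
\begin{equation}\label{eq:IES}
|\Ir_N(\ux_N,\mu)|\lesssim L\bigl(\|E_\ep\|_{L^2}^2+S_\ep\bigr).
\end{equation}
Lemma \ref{lem:energy} now yields \eqref{eq:key}, because $\Lambda$ and $\Lambda M^{1/2}$ are both at most $2(M^{1/2}+M^{3/2})$.
\end{proof}

\begin{remark}
The same three steps prove the sharp Lipschitz estimate in the planar Coulomb case \cite{LS,RS}. Replace both $u$ and $u_\ep$ by any bounded Lipschitz field $v$. Then \eqref{eq:IES} holds for every $\ep>0$, with $L=\|\nabla v\|_{L^\infty}$. Take $\ep=(NM)^{-1/2}$ and use $\|\f_r*\mu\|_{L^\infty}\lesssim Mr^2$ in \eqref{eq:Ons}. The commutator with $v$ is then at most
\[
C\|\nabla v\|_{L^\infty}\Bigl(\Fr_N(\ux_N,\mu)+\frac{\ln(NM)}{4\pi N}+\frac CN\Bigr)
\]
in modulus, for an absolute constant $C$.
\end{remark}

\section{Proof of Main Results}\label{sec:MR}

From now on, $\omega$ and $\ux_N$ are as in Theorem \ref{thm:main}. We apply the preceding notation at each time, with $\mu=\omega(t)$, and we put $I(t)\coloneqq\Ir_N(\ux_N(t),\omega(t))$. By Theorem \ref{thm:Yud}, $M=\|\omega^0\|_{L^\infty}$ at all times.

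\subsection{Modulated Energy Derivative}

\begin{lemma}\label{lem:deriv}
The function $I$ is locally bounded, and $F(t)=F(0)+\int_0^tI(s)\,ds$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Fix $t$. On $[0,t]$ the vortices stay a positive distance apart, so $I$ is bounded there. Let $\delta>0$ be smaller than this distance. Below, $O(\delta)$ is uniform on $[0,t]$, with a constant that may depend on $t$ and on the two solutions.

Since $\f_\delta(x_i-x_j)=0$ for $i\neq j$, identity \eqref{eq:Fsplit} gives
\[
F=Q-\frac{\g_\delta(0)}N+O(\delta),\qquad Q\coloneqq\iint\g_\delta(x-y)\,d\nu(x)\,d\nu(y).
\]
Put $b_i\coloneqq\int_{y\ne x_i}\nabla\g(x_i-y)\,d\nu(y)$. These vectors are bounded on $[0,t]$, and \eqref{eq:PVM} reads $\dot x_i=u(x_i)+b_i^\perp$. The kernel $\g_\delta$ is smooth with bounded gradient. We may therefore differentiate $Q$ along the trajectories $x_i$ and the flow of Theorem \ref{thm:Yud}. We find that $Q$ is Lipschitz and that, almost everywhere,
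\begin{align*}
Q'&=\frac2N\sum_i\dot x_i\cdot(\nabla\g_\delta*\nu)(x_i)-2\int u\cdot(\nabla\g_\delta*\nu)\,\omega\,dx\\
&=\iint\bigl(u(x)-u(y)\bigr)\cdot\nabla\g_\delta(x-y)\,d\nu(x)\,d\nu(y)+\frac2N\sum_ib_i^\perp\cdot(\nabla\g_\delta*\nu)(x_i).
\end{align*}
We have $\nabla\g_\delta(0)=0$, $\nabla\f_\delta(x_i-x_j)=0$ for $i\ne j$, and $|\nabla\f_\delta|*\omega\le M\delta$. Hence the double integral is $I+O(\delta)$, and $(\nabla\g_\delta*\nu)(x_i)=b_i+O(\delta)$. As $b_i^\perp\cdot b_i=0$, we get $Q'=I+O(\delta)$. Integrate over $[0,t]$ and let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $C\coloneqq8C_0$, assume \eqref{eq:cond}, and define
\[
a\coloneqq|F(0)|+\frac{CAt(\ln N)^2}N,\qquad y(s)\coloneqq a^{e^{-CAs}}\quad(0\le s\le t).
\]
Then $y(0)=a>|F(0)|$ and $y'=CAy|\ln y|>0$. Condition \eqref{eq:cond} says exactly that $y(t)<e^{-1}$. We claim that $|F|<y$ on $[0,t]$. At time $t$, this gives \eqref{eq:main}.

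Suppose not. Since $F$ is continuous, there is a first time $s_*\in(0,t]$ with $|F(s_*)|=y(s_*)$. At each $s\le s_*$, apply Proposition \ref{prop:key} with $\ep=\max\{y(s),N^{-2}\}$, which is less than $e^{-1}$. This choice satisfies
\[
1\le|\ln\ep|\le\min\{|\ln y|,\,2\ln N\},\qquad\ep\le y+\frac{|\ln\ep|}{N}.
\]
Using also $|F|\le y$, we obtain on $[0,s_*]$
\[
|I|\le2C_0A\Bigl(y|\ln\ep|+\frac{|\ln\ep|^2}N\Bigr)\le\frac{y'}4+\frac{CA(\ln N)^2}N .
\]
By Lemma \ref{lem:deriv},
\[
y(s_*)=|F(s_*)|\le a+\tfrac14\bigl(y(s_*)-a\bigr).
\]
This is impossible, since $y(s_*)>a$. \qed

\subsection{Proof of Corollary \ref{cor:main}}
Let $\theta\coloneqq\frac12\min\{1,-s-1\}$ and $\ep\coloneqq N^{-1/\theta}\le\frac14$. Since $\nu_\ep=-\dv E_\ep$, we have $\|\nu_\ep\|_{H^s}\lesssim\|E_\ep\|_{L^2}$. Since $|\hat\nu|\le2$ and $|1-\hat\rho(\ep\xi)|\le2|\ep\xi|^\theta$, we also have $\|\nu-\nu_\ep\|_{H^s}\lesssim_s\ep^\theta=1/N$. Lemma \ref{lem:energy} therefore gives, at every time,
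\[
\|\omega_N-\omega\|_{H^s}^2\lesssim_s|F|+\frac{\ln N+M^{1/2}}N .
\]
The proof of Theorem \ref{thm:main}, with $t=T$, shows that $|F|\le y(T)$ on $[0,T]$. This is the stated estimate.

If $F(0)\to0$, then for each $T$ condition \eqref{eq:cond} holds for all large $N$, so $\omega_N\to\omega$ in $H^s$ uniformly on $[0,T]$. Weak-* convergence follows, because these are probability measures and $C_c^\infty(\R^2)$ is dense in $C_0(\R^2)$. \qed

\end{document}
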